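\documentclass[12pt]{article}
\title{Effective finite generation and the Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\maketitle

\begin{abstract}
Cascini and Zhang proved that the Picard number of a smooth projective threefold of general type bounds the Cartier index of its canonical model, and deduced an effective form of finite generation. We show that both statements fail in every dimension $n\ge 5$: each integer $i\ge 2$ is the index of the canonical model of a simply connected smooth projective $n$-fold with $b_2\le 4$.

We also determine when such a bound exists for log smooth pairs. The index is bounded in terms of the Picard number, the denominators of the boundary and the number of its strata if and only if the dimension is at most three.
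\vspace{0.2cm}

{\em 2020 Mathematics Subject Classification}: 14E30, 14B05, 14C22, 14J35, 14J40
\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety, and let $B$ be an effective $\bQ$-divisor such that $(X,B)$ is klt and $K_X+B$ is big. For a positive integer $q$ with $qB$ integral, the ring
$$R(X,q(K_X+B))=\bigoplus_{j\ge 0}H^0(X,jq(K_X+B))$$
is finitely generated \cite{BCHM}, and it defines the log canonical model $(X^c,B^c)$. The {\em index} of $(X,B)$ is the least positive integer $i$ such that $i(K_{X^c}+B^c)$ is Cartier. When $B=0$ we call it the index of $X$. By the base point free theorem, it is then also the Cartier index of the canonical divisor on every minimal model of $X$.

The index governs the degrees of generators. A bound on it gives a bounded $q$ for which the ring is generated in degrees at most $\dim X+2$ (\cite{Ko1}, \cite{CZ}, \S 2). A converse is given in Lemma \ref{gen}.

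Cascini and Zhang \cite{CZ} raised the problem of making finite generation effective in terms of numerical and topological invariants of $(X,B)$. They solved it for log smooth surfaces, and for smooth threefolds with $B$ nef. In the latter case their bound depends only on the Picard number $\rho(X)$ and the denominators of $B$; the proof uses the work of Chen and Hacon \cite{CH}. They expected a more general result for arbitrary klt threefold pairs (\cite{CZ}, before Example 4.5). Topological bounds on the number of minimal models of threefold pairs are studied in \cite{CL}. In any dimension, Han, Qi and Zhuang \cite{HQZ} bound the Cartier indices along a minimal model program of general type, but their bound is not a topological one.

Our main result says that the theorem of Cascini and Zhang does not extend to higher dimensions.
\vspace{0.2cm}

{\bf Theorem A}. {\em Let $i\ge 2$ be an integer.

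(i) For every $n\ge 5$ there is a simply connected smooth projective $n$-fold $X$ of general type with $b_2(X)\le 4$ and index $i$. If $R(X,qK_X)$ is generated in degrees at most $d$, then $qd\ge i$.

(ii) There are a smooth projective fourfold $X$ with $b_2(X)\le 4$ and a smooth prime divisor $S\subset X$ such that $K_X+\frac12S$ is big and $(X,\frac12S)$ has index $2i$. If $q$ is even and $R(X,q(K_X+\frac12S))$ is generated in degrees at most $d$, then $qd\ge 2i$.}
\vspace{0.2cm}

For threefolds we prove the expected bound without assuming that $B$ is nef. Write $A_{X,B}(E)$ for the log discrepancy of a prime divisor $E$ over $X$. Let $e(X,B)$ be the number of $E$ which are exceptional over $X$ and satisfy $A_{X,B}(E)\le 1$.
\vspace{0.2cm}

{\bf Theorem B}. {\em For positive integers $a$ and $c$ there is a positive multiple $q$ of $a$ with the following properties. Let $(X,B)$ be a klt pair on a smooth projective threefold such that $aB$ is integral and $\rho(X)+e(X,B)\le c$.

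(i) On a log terminal model of $(X,B)$, $qG$ is Cartier for every Weil divisor $G$.

(ii) If $K_X+B$ or $B$ is big, then $R(X,q(K_X+B))$ is generated in degrees at most $5$.}
\vspace{0.2cm}

When $(X,B)$ is log smooth, $e(X,B)$ is bounded in terms of $a$ and the number of strata of $B$. So in this case the bound is topological, and by Theorem A the dimension three is optimal (Theorem \ref{final}).
\vspace{0.2cm}

{\bf Example}. The term $e(X,B)$ cannot be omitted from Theorem B. For every $r\ge 2$ prime to $3$, the $\bP^2$-bundle over $\bP^1$ attached to $\cO\oplus\cO(-1)\oplus\cO(-r)$ carries a klt boundary $B$ such that $2B$ is integral, $K_X+B$ is big and the index is $2r$. We check this at the end of Section 3.
\vspace{0.2cm}

The proof of Theorem A has two steps. We start from a hypersurface with singularities $uv=x^{r+1}-y^{r+1}$ along a projective space. It has a small resolution, but the Picard number of this resolution grows with $r$. In Section 2 we perturb the equation so that the singularities and a single well chosen Weil divisor survive. The blow-up of this divisor is smooth, and a Lefschetz theorem shows that its second Betti number is at most four (Proposition \ref{X}). Controlling a class group by such a perturbation is an idea from \cite{PS} and \cite{BN}.

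In Section 3 we flip the projective space by changing a $\bC^*$-quotient, in the manner of \cite{Re}. The variable $v$ has weight $-r$, and the flip creates a quotient singularity of order $r$ (Lemma \ref{flip}).

Theorem B is proved in Section 4. Its ingredients are classical: Shokurov's count of divisors of small discrepancy, Mori's classification of terminal singularities and the contraction theorem.

Two questions are not settled here. One is the case of fourfolds with $B=0$. The other is whether the sum of all Betti numbers bounds the index in higher dimensions.

\section{Small resolutions with small Picard number}

Fix integers $n\ge 4$ and $r\ge 2$, and put $s=n-2$. We grade a polynomial ring by $\bZ^3$, giving each variable the column below it as degree:
$$\begin{array}{c|ccc|ccc}
\sigma_1,\dots,\sigma_s & x&y&z_1&u&v&z_2\\ \hline
1&-1&-1&0&-1&-r&0\\
0&1&1&1&1&r&0\\
0&0&0&0&1&1&1
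\end{array}$$
The torus $(\bC^*)^3$ acts freely on $(\bC^s-0)\times(\bC^3-0)\times(\bC^3-0)$. Let $W$ be the quotient. It is a $\bP^2$-bundle over a $\bP^2$-bundle over $\bP^{s-1}$. Hence it is a simply connected smooth projective variety of dimension $n+1$, with $\mathrm{Pic}(W)=\bZ^3$ and $b_2(W)=3$. We denote the first coordinate of a class $M\in\bZ^3$ by $\alpha(M)$. Put
$$P=\{x=y=u=v=0\}\cong\bP^{s-1},\qquad H=(0,r+1,1),$$
and let $\fp$ be the ideal sheaf of $P$.

\begin{Lem}\label{H}
The system $|H|$ is base point free. The associated contraction $\varphi:W\to\bar W$ sends $P$ to a point and is an isomorphism elsewhere.
\end{Lem}

{\em Proof}. The classes $A_1=(1,0,0)$, $A_2=(0,1,0)$ and $A_3=(0,r,1)$ form a basis of $\mathrm{Pic}(W)$, and they are base point free. For $A_1$ use the $\sigma_j$, and for $A_2$ use $z_1$, $\sigma_jx$, $\sigma_jy$. For $A_3$ use $\sigma_j^rv$, the products of $\sigma_ju$ with sections of $(r-1)A_2$, and the products of $z_2$ with sections of $rA_2$. Thus $H=A_2+A_3$ is base point free. It is trivial on $P$, since its section $z_1^{r+1}z_2$ has no zero there.

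If $C$ is a curve with $H\cdot C=0$, then $A_2\cdot C=A_3\cdot C=0$ and so $A_1\cdot C>0$. Each of the divisors $x=0$, $y=0$, $u=0$, $v=0$ has $\alpha<0$, hence is negative on $C$. Therefore $C\subset P$. Q.E.D.
\vspace{0.2cm}

It follows that, for $m\gg0$, the system $|mH|$ embeds $W-P$, and that for a given coherent sheaf $\mathcal G$ the global sections of $\mathcal G(mH)$ generate it over $W-P$.

The open set $W^\circ=\{z_1z_2\ne0\}$ is the inverse image of an affine open set $\bar W^\circ\subset\bar W$. On it we put $z_1=z_2=1$. Then
$$W^\circ=\big((\bC^s-0)\times\bC^4\big)/\bC^*,$$
where the $\sigma_j$ have weight $1$ and $(x,y,u,v)$ have weights $(-1,-1,-1,-r)$. Write $T=\bC[\sigma,x,y,u,v]=\bigoplus T_j$ for this grading. The sections of a class $M$ over $W^\circ$ form the space $T_{\alpha(M)}$, and $\bar W^\circ=\mathrm{Spec}\,T_0$. Near a point of $P$ we always use a chart $\sigma_j=1$, whose coordinates are $x,y,u,v$ and the remaining $\sigma$'s.

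Our starting point is the hypersurface
$$Z_0=\{f=0\}\subset W,\qquad f=uv-(x^{r+1}-y^{r+1})z_2^2 .$$
It is irreducible, its singular locus is $P$, and $\alpha(Z_0)=-(r+1)$.

\begin{Lem}\label{res}
There is a projective resolution $\pi:X_0\to Z_0$ which is an isomorphism outside $P$ and has one-dimensional fibres over $P$. The differential of $\pi^*x$ is nonzero at every point of these fibres.
\end{Lem}

{\em Proof}. Write $x^{r+1}-y^{r+1}=l_1\cdots l_{r+1}$ with $l_j=x-\zeta^jy$, where $\zeta$ is a primitive $(r+1)$-th root of unity. Let $\pi$ be the blow-up of the product of the ideals $(u,l_1\cdots l_j)$ for $1\le j\le r$.

These ideals are invertible on $Z_0-P$. This is clear where $u\neq0$. Where $v\ne0$, $u$ is a multiple of $l_1\cdots l_{r+1}$. At a point of $Z_0-P$ with $u=v=0$, exactly one $l_j$ vanishes, and it is a unit times $uv$.

Near $P$ the variety $Z_0$ is the product of $\bC^{s-1}$ and $\{uv=l_1\cdots l_{r+1}\}$. Blow up the ideals one after another. The second factor is then replaced by the union of the charts
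$$\{u_jv_j=l_j\}\subset\bC^4,\qquad u=u_jl_1\cdots l_{j-1},\quad v=v_jl_{j+1}\cdots l_{r+1}\qquad(1\le j\le r+1).$$
Each chart is smooth with coordinates $(u_j,v_j,x)$. The fibre over the origin is a chain of $r$ rational curves. Q.E.D.
\vspace{0.2cm}

The same resolution can be obtained from a single prime divisor.

\begin{Lem}\label{D}
There is a prime divisor $D\subset Z_0$ such that $P\subset D$, $D-P$ is smooth, and $\pi$ is the blow-up of the ideal of $D$.
\end{Lem}

{\em Proof}. Take a $\pi$-ample line bundle $L$ such that $\bigoplus_j\pi_*L^{j}$ is generated in degree one. Then $\pi$ is the blow-up of the rank one sheaf $\mathcal F=\pi_*L$. This sheaf is reflexive because $\pi$ is small, and it is invertible on the smooth variety $Z_0-P$.

Let $A$ be a sufficiently ample line bundle on $Z_0$, so that the sections of $\mathcal F^\vee\otimes A$ embed $Z_0-P$. Let $D$ be the divisor of a general section. By Bertini's theorem $D-P$ is smooth and irreducible, so $D$ is prime. Its ideal is isomorphic to $\mathcal F\otimes A^{-1}$, whose blow-up is $\pi$. As $\pi$ is not an isomorphism over any point of $P$, we have $P\subset D$. Q.E.D.
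\vspace{0.2cm}

Let $I\subset\cO_W$ be the ideal of $D$. It contains $f$ and is contained in $\fp$. For $m\gg0$ choose general sections
$$h\in H^0(W,mH),\qquad g\in H^0\big(W,I\fp^{4r}(Z_0+mH)\big),$$
and define
$$Z=\{hf+g=0\}\subset W .$$
The restriction of $h$ to $P$ is a nonzero constant, and $D\subset Z$. Let $\mu:X\to Z$ be the blow-up of $I\cO_Z$.

The next lemma is an instance of Tougeron's implicit function theorem \cite{To}. We include the proof because we must keep track of $D$.

\begin{Lem}\label{formal}
For $p\in P$ there is an automorphism $\psi$ of $\hat\cO_{W,p}$ such that $\psi(f)=f+g/h$, $\psi(I)=I$, and $\psi$ is the identity modulo $\fp^2$.
\end{Lem}

{\em Proof}. Let $\xi_1,\dots,\xi_4$ be the coordinates $x,y,u,v$, and put $f_j=\partial f/\partial\xi_j$. The $f_j$ generate the ideal $J=(x^r,y^r,u,v)$, and $\fp^{2r-1}\subset J\subset\fp$. Hence $g/h\in IJ^2$, say $g/h=\sum a_{jk}f_jf_k$ with $a_{jk}\in I$.

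Put $\eta_j=\sum_kb_{jk}f_k$ with unknowns $b_{jk}$. Taylor's formula gives
$$f(\xi+\eta)=f(\xi)+\sum_{j,k}\big(b_{jk}+Q_{jk}(b)\big)f_jf_k,$$
where the $Q_{jk}$ are polynomials in $b$ of order at least two. The iteration $b\mapsto a-Q(b)$, started at $0$, converges to a solution of $b+Q(b)=a$ with all $b_{jk}\in I$.

Let $\psi$ send $\xi_j$ to $\xi_j+\eta_j$ and fix the other coordinates. Since $\eta_j\in IJ\subset\fp^2$, it is an automorphism, and it is the identity modulo $\fp^2$ and modulo $I$. So $\psi(I)\subset I$, and equality holds because the ring is Noetherian. Q.E.D.

\begin{Prop}\label{X}
The variety $Z$ is normal and Gorenstein, and $\mu$ is a small resolution of it. Moreover $X$ is simply connected and $b_2(X)\le4$.
\end{Prop}

{\em Proof}. Let $\Lambda$ be the linear system of all $hf+g$. For $m\gg0$, its members generate $I(Z_0+mH)$ over $W-P$, and they embed $U=W-D$ in a projective space. Thus $Z\cap U$ is a general hyperplane section of the smooth variety $U$ of dimension $n+1\ge5$.

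By the Lefschetz theorem for smooth quasi-projective varieties (\cite{GM}, Part II, \S 1.2), the map $\pi_j(Z\cap U)\to\pi_j(U)$ is bijective for $j<n$ and surjective for $j=n$. Since $D$ has codimension two in $W$, the variety $U$ is simply connected and $b_2(U)=3$. So $Z\cap U$ is smooth, connected and simply connected, with $b_2=3$. In particular the hypersurface $Z$ is reduced and irreducible.

We first examine $\mu$ outside $P$. The blow-up of $W-P$ along $D-P$ is smooth, and $\Lambda$ induces a base point free system on it. The general member of this system is smooth and does not contain the exceptional divisor. It is therefore the strict transform of $Z-P$, which is $\mu^{-1}(Z-P)$.

The equation of $Z$ gives a general section of the globally generated rank two bundle $(I/I^2)(Z_0+mH)$ on $D-P$. Its zero locus $\Sigma$ is empty or has dimension $n-3$. At a point of $D-(P\cup\Sigma)$ the variety $Z$ is smooth, so $\mu$ is an isomorphism there. Over $\Sigma$ the fibres are $\bP^1$.

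Next let $p\in P$. By Lemma \ref{formal}, the pairs $(Z,D)$ and $(Z_0,D)$ are formally isomorphic at $p$. Blowing up commutes with completion. Hence, by Lemmas \ref{res} and \ref{D}, $X$ is smooth along $\mu^{-1}(p)$ and this fibre is a curve.

We have shown that $X$ is smooth and that the exceptional locus of $\mu$ has dimension at most $n-2$. The singular locus of the hypersurface $Z$ lies in $P\cup\Sigma$, so $Z$ is normal and Gorenstein.

Finally $X-\mu^{-1}(D)\cong Z\cap U$, so $X$ is simply connected. As $\mu$ is small, $\mu^{-1}(D)$ has exactly one irreducible component of codimension one. In the exact sequence
$$H^2_{\mu^{-1}(D)}(X,\bQ)\to H^2(X,\bQ)\to H^2(Z\cap U,\bQ)$$
the outer terms have dimensions $1$ and $3$. Thus $b_2(X)\le4$. Q.E.D.

\section{Flips and indices}

Let $W^+$ be obtained from $W$ by replacing $W^\circ$ with
$$\big(\bC^s\times(\bC^4-0)\big)/\bC^*=\mathrm{Proj}\bigoplus_{j\ge0}T_{-j}.$$
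The two quotients agree where $\sigma\ne0$ and $(x,y,u,v)\ne0$. So $W-P=W^+-P^+$, where $P^+=\{\sigma=0\}\cong\bP(1,1,1,r)$. Both $P$ and $P^+$ have codimension at least two, and we identify the divisor classes on $W$ and $W^+$.

The variety $W^+$ has only quotient singularities, and a class $M$ with $\alpha(M)<0$ is ample over $\bar W$. For such a class, $M+mH$ is therefore ample on $W^+$ for $m\gg0$. Let $Z^+\subset W^+$ be the strict transform of $Z$, and let $o\in P^+$ be the point $x=y=u=0$.

\begin{Lem}\label{flip}
(i) The variety $Z^+$ is normal, it is Gorenstein outside $o$, and it is smooth at the points of $P^+$ other than $o$. The map $X\dashrightarrow Z^+$ is an isomorphism in codimension one.

(ii) At $o$ it has a quotient singularity of type $\frac1r(1,\dots,1,-1,-1)$. The restriction to $Z^+$ of a class $M$ is Cartier at $o$ if and only if $r$ divides $\alpha(M)$.

(iii) $K_{Z^+}$ is the restriction of $K_W+Z_0+mH$, and $\alpha(K_W+Z_0+mH)=4-n$.
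\end{Lem}

{\em Proof}. On $W^\circ$ we have $h\in T_0$ and $g\in T_{-(r+1)}$. Every nonconstant monomial of $h$ involves some $\sigma_j$. Every monomial of $g$ has degree at least $4r$ in $x,y,u,v$, so it too involves some $\sigma_j$. Hence
$$hf+g\equiv h(0)\,(uv-x^{r+1}+y^{r+1})\pmod{\sigma_1,\dots,\sigma_s},\qquad h(0)\ne0 .$$
It follows that the hypersurface $hf+g=0$ in $\bC^s\times(\bC^4-0)$ is smooth along $\sigma=0$, and that $Z^+\cap P^+$ is a surface.

The only points of $\{\sigma=0\}$ with a nontrivial stabilizer are those on the $v$-axis, and their stabilizer is the cyclic group of order $r$. On the slice $v=1$, the derivative of $hf+g$ with respect to $u$ is nonzero at the origin. Thus $(\sigma,x,y)$ are local coordinates on the hypersurface, and the stabilizer acts on them with weights $(1,\dots,1,-1,-1)$.

This action is free outside the origin. The restriction of $M$ is the sheaf of semi-invariants of weight $\alpha(M)$, which is invertible exactly when $r\mid\alpha(M)$. Together with Proposition \ref{X}, this proves (i) and (ii).

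The first assertion of (iii) is the adjunction formula on $Z^+-P^+$. Since $-K_W$ is the sum of the degrees of the variables, $\alpha(K_W)=r+3-s$. Adding $\alpha(Z_0)=-(r+1)$ gives $2-s=4-n$. Q.E.D.

\begin{Lem}\label{gen}
Let $G$ be an ample $\bQ$-Cartier Weil divisor on a normal projective variety $V$, and let $p\in V$. If $\bigoplus_jH^0(V,jG)$ is generated in degrees at most $d$, then $jG$ is Cartier at $p$ for some $1\le j\le d$.
\end{Lem}

{\em Proof}. Choose $k>0$ such that $kG$ is Cartier and base point free. Some monomial of degree $k$ in the homogeneous generators does not vanish at $p$. The divisor of a generator occurring in it misses $p$. If $j$ is the degree of this generator, then $jG$ is Cartier at $p$. Q.E.D.
\vspace{0.2cm}

{\em Proof of Theorem A} (i). Take $r=(n-4)i$. Since $4-n<0$, we can choose $m$ so large that $K_W+Z_0+mH$ is ample on $W^+$. By Lemma \ref{flip}, $K_{Z^+}$ is ample and
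$$R(X,K_X)=\bigoplus_jH^0(Z^+,jK_{Z^+}).$$
So $X$ is of general type and $Z^+$ is its canonical model. The divisor $K_{Z^+}$ is Cartier outside $o$. Its multiple $jK_{Z^+}$ is Cartier at $o$ if and only if $r\mid j(n-4)$, that is, $i\mid j$. Thus the index is $i$. The other assertions follow from Proposition \ref{X} and Lemma \ref{gen}. Q.E.D.
\vspace{0.2cm}

{\em Proof of Theorem A} (ii). Take $n=4$ and $r=i$. Let $M_x=(-1,1,0)$ be the degree of $x$. The class $2(K_W+Z_0+mH)+M_x$ has $\alpha=-1$, and we choose $m$ so large that it is ample on $W^+$. For $m'\gg0$ take general sections
$$h'\in H^0(W,m'H),\qquad g'\in H^0\big(W,\fp^2(M_x+m'H)\big),$$
and let $S\subset X$ be the pull-back of the divisor $h'x+g'=0$.

These sections embed $W-P$. By Bertini's theorem $S$ is smooth and irreducible outside $\mu^{-1}(P)$, a set of codimension two.

Let $p\in P$, and identify the formal germs of $Z$ and $Z_0$ at $p$ by Lemma \ref{formal}. The equation of $S$ then becomes $h'(p)x$ plus an element of $\fp^2$, with $h'(p)\neq0$. The pull-back of an element of $\fp^2$ has zero differential at the points of $\pi^{-1}(p)$. By Lemma \ref{res}, $S$ is smooth along $\mu^{-1}(p)$. So $S$ is a smooth prime divisor.

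Let $S^+$ be its strict transform on $Z^+$. The divisor $2K_{Z^+}+S^+$ is the restriction of an ample class with $\alpha=-1$. Hence $(Z^+,\frac12S^+)$ is the log canonical model of $(X,\frac12S)$. By Lemma \ref{flip}, $j(2K_{Z^+}+S^+)$ is Cartier outside $o$, and it is Cartier at $o$ if and only if $r\mid j$. So the index is $2i$, and Lemma \ref{gen} gives the last assertion. Q.E.D.
\vspace{0.2cm}

{\em Verification of the Example}. Give $\sigma_1,\sigma_2$ the degree $(1,0)$, and give $x,v,z$ the degrees $(-1,1)$, $(-r,1)$, $(0,1)$. Let $X$ be the quotient of $(\bC^2-0)\times(\bC^3-0)$ by $(\bC^*)^2$, and put $H=(0,1)$. As in Lemma \ref{H}, $H$ contracts only the curve $\{x=v=0\}$. Changing the quotient as above gives a threefold $X^+$ whose only singular point has type $\frac1r(1,1,-1)$. A class $M$ is Cartier there if and only if $r\mid\alpha(M)$.

For $m\gg0$, let $B_1$ be a general member of the class $(-1,1)+mH$, and let $B_2,B_3$ be general members of $(-r,1)+mH$. Put $B=\frac12(B_1+B_2+B_3)$. The base ideals of the two systems are $(x,v)$ and $(x^r,v)$. By Bertini's theorem on a log resolution of these ideals, $(X,B)$ is klt provided that $(X,(x,v)^{1/2}(x^r,v))$ is klt.

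This can be tested on monomial valuations. If $x$ and $v$ have weights $\lambda,\nu\ge0$, not both zero, the log discrepancy is
$$\lambda+\nu-\tfrac12\min(\lambda,\nu)-\min(r\lambda,\nu).$$
It is at least $\lambda/2$, and it equals $\nu$ when $\lambda=0$. So it is positive.

Finally $\alpha(2K_X+2B)=2(r-1)-1-2r=-3$. Hence $X^+$ is the log canonical model for $m\gg0$, and the index is $2r$ when $r$ is prime to $3$. Q.E.D.

\section{Threefold pairs}

We begin with terminal singularities. The following lemma goes back to Kawamata and Shokurov (cf. \cite{Sh}, \S 4).

\begin{Lem}\label{term}
Over a three-dimensional terminal point of index $r\ge5$ there is, for each $0<j<r$, an exceptional divisor with log discrepancy $1+j/r$.
\end{Lem}

{\em Proof}. By \cite{Mo} and finite determinacy, the point is analytically the quotient of
$$\{xy+g(z^r,t)=0\}\subset\bC^4$$
by the cyclic group of order $r$ acting with weights $(b,-b,1,0)$. Here $b$ is prime to $r$, and $g$ is a nonzero polynomial with $g(0,0)=0$.

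The function field of the hypersurface is $\bC(x,z,t)$. Let $w$ be the monomial valuation for which $w(x)$ is the fractional part of $jb/r$, $w(z)=j/r$ and $w(t)=1$. Then $w(y)=w(g)-w(x)>0$, so $w$ is centred at the origin. Its value group on the invariant subfield is $\bZ$. Hence it restricts to the order along a prime divisor over the quotient.

The canonical sheaf of the hypersurface is generated by $dx\wedge dz\wedge dt/x$, and the quotient map is \'etale in codimension one. So the log discrepancy is $w(z)+w(t)=1+j/r$. Q.E.D.

\begin{Prop}\label{index}
For $0<\epsilon\le1$ and a positive integer $c$ there is a positive integer $N$ with the following property. Let $(Y,\Delta)$ be a $\bQ$-factorial projective threefold pair with $\Delta\ge0$. Suppose that $A_{Y,\Delta}(E)\ge\epsilon$ for all prime divisors $E$ on or over $Y$, and that at most $c$ exceptional divisors satisfy $A_{Y,\Delta}(E)<1+\epsilon$. Then $NG$ is Cartier for every Weil divisor $G$ on $Y$.
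\end{Prop}

{\em Proof}. We use induction on the number $e\le c$ of exceptional divisors with $A_{Y,\Delta}(E)\le1$.

If $e=0$, then $Y$ is terminal. By Lemma \ref{term}, a point of index $r\ge5$ gives at least $\epsilon r-1$ exceptional divisors with $A_{Y,\Delta}(E)<1+\epsilon$. So $r\le(c+1)/\epsilon$. At a terminal threefold point of index $r$, the $r$-th multiple of every $\bQ$-Cartier Weil divisor is Cartier (\cite{Ka}, \S 5). This settles the case $e=0$.

Let $e>0$, and choose an exceptional $E$ with $\lambda:=A_{Y,\Delta}(E)\le1$. By \cite{BCHM}, Corollary 1.4.3, there is a projective birational morphism $\tau:Y'\to Y$ with $Y'$ $\bQ$-factorial whose only exceptional divisor is $E$. Since $Y$ is $\bQ$-factorial, $\rho(Y'/Y)=1$ and $-E$ is $\tau$-ample. Write
$$K_{Y'}+\Delta'=\tau^*(K_Y+\Delta),\qquad\Delta'=(1-\lambda)E+\Gamma,$$
where $\Gamma$ is the strict transform of $\Delta$. The pair $(Y',\Delta')$ satisfies the hypotheses with $e-1$ in place of $e$. By induction there is a bounded $N'$ such that $N'$ times any Weil divisor on $Y'$ is Cartier.

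We claim that $\tau$ contracts a curve $C$ with $0<-E\cdot C\le3/\epsilon$. Let $\tilde E$ be the minimal resolution of the normalization of $E$. The different is effective (\cite{Ko2}, \S 4.1), so the pull-back of $K_{Y'}+E+\Gamma$ to $\tilde E$ has the form $K_{\tilde E}+\Theta$ with $\Theta\ge0$. Over $Y$ it is numerically equivalent to the pull-back of $\lambda E$.

If $\tau(E)$ is a curve, let $C$ be a component of a general fibre of $\tilde E\to\tau(E)$. Then $K_{\tilde E}\cdot C<0$, so $K_{\tilde E}\cdot C=-2$. If $\tau(E)$ is a point, then $-K_{\tilde E}$ is big, and $\tilde E$ is $\bP^2$ or a ruled surface. In this case let $C$ be a general line or a general fibre of a ruling. In all cases $\Theta\cdot C\ge0$ and $K_{\tilde E}\cdot C\ge-3$. The image of $C$ in $Y'$ therefore satisfies $0<-\lambda E\cdot C\le3$, which proves the claim.

Now let $G$ be a Weil divisor on $Y$, with strict transform $G'$. The numbers $k=-N'E\cdot C$ and $l=N'G'\cdot C$ are integers, and $0<k\le3N'/\epsilon$. The divisor $N'(kG'+lE)$ is Cartier and has degree zero on $C$.

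For small $\eta>0$, the map $\tau$ is the contraction of a negative extremal ray of the klt pair $(Y',\Delta'+\eta E)$. By the contraction theorem (\cite{KM}, Theorem 3.25), our divisor is linearly equivalent to the pull-back of a Cartier divisor. Pushing forward, we find that $N'kG$ is Cartier. So we may take $N=N'\cdot\lfloor3N'/\epsilon\rfloor!$. Q.E.D.
\vspace{0.2cm}

{\em Proof of Theorem B}. Let $(Y,B_Y)$ be a log terminal model of $(X,B)$, and put $\epsilon=1/a$. For every $E$ we have $A_{Y,B_Y}(E)\ge A_{X,B}(E)$, and the right-hand side is a positive integer multiple of $\epsilon$.

Suppose that $E$ is exceptional over $Y$ and $A_{Y,B_Y}(E)<1+\epsilon$. Then $A_{X,B}(E)\le1$. So either $E$ is counted by $e(X,B)$, or it is a divisor on $X$ contracted by $X\dashrightarrow Y$. There are at most $\rho(X)$ divisors of the second kind. Proposition \ref{index} now gives $N=N(a,c)$ as in (i).

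For (ii) we may assume that $K_X+B$ is pseudo-effective, since otherwise the ring is $\bC$. Then $Y$ exists by \cite{BCHM}, and $aN(K_Y+B_Y)$ is nef and Cartier. Either $K_Y+B_Y$ or $B_Y$ is big. By effective base point freeness (\cite{Ko1}; \cite{CZ}, Theorem 2.4), there is an absolute constant $q_0$ such that $|q(K_Y+B_Y)|$ is base point free for $q=q_0aN$. The section ring of a base point free multiple of a klt log canonical divisor on a threefold is generated in degrees at most $5$ (\cite{CZ}, Proposition 2.7). This ring is $R(X,q(K_X+B))$. Q.E.D.
\vspace{0.2cm}

Suppose now that $(X,B)$ is a log smooth klt threefold pair, with $B=\sum b_jB_j$ and $aB$ integral. A {\em stratum} is an irreducible component of an intersection of one or more of the $B_j$. For any $E$ we have
$$A_{X,B}(E)=A_{X,\sum B_j}(E)+\sum_j(1-b_j)\,\mathrm{ord}_E(B_j),$$
and the first term on the right is a non-negative integer.

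If $E$ is exceptional and $A_{X,B}(E)\le1$, its centre lies in $\bigcup B_j$, and so the first term vanishes. Then $E$ is a monomial valuation along a stratum, and its weights are at most $a$. Thus $e(X,B)$ is at most $a^3$ times the number of strata. Combining this with Theorems A and B, and with \cite{CZ}, Proposition 4.1 and its proof for surfaces, we obtain:

\begin{Thm}\label{final}
Fix $n\ge2$, and consider projective log smooth klt pairs $(X,B)$ of dimension $n$ with $K_X+B$ big and $aB$ integral. Their index is bounded in terms of $a$, $\rho(X)$ and the number of strata of $B$ if and only if $n\le3$. For $n\ge5$ no such bound exists even when $B=0$.
\end{Thm}

\end{document}
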